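\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Explicit Families of Euclidean Embeddings for Arbitrary Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0<\eps<1/2$ and $n\le c\eps^2\log N$. We construct an explicit family of at most $\exp(C(\log N)^2(\log\log N)^3)$ matrices such that, for every norm on $\R^N$ in John's position, some member is a $(1+\eps)$ embedding of $\ell_2^n$. No symmetry is assumed. When $n$ is of order $\log N$, any such family has at least $\exp(c(\log N)^2)$ members, so the exponent $2$ is sharp. As a consequence, an almost Euclidean subspace of logarithmic dimension can be found in an arbitrary normed space by a deterministic algorithm in quasi-polynomial time.
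\end{abstract}

\section{Introduction}

Dvoretzky's theorem \cite{Dv}, in the form due to Milman \cite{Mil} and Gordon \cite{Gor}, says that if $n\le c\eps^2\log N$, then for every norm $\|\cdot\|$ on $\R^N$ there are an $N\times n$ matrix $T$ and a number $M>0$ such that
\begin{equation}\label{emb}
(1-\eps)M|x|\le\|Tx\|\le(1+\eps)M|x|\qquad(x\in\R^n).
\end{equation}
Here $|\cdot|$ is the Euclidean norm, and we call $T$ a $(1+\eps)$ embedding of $\ell_2^n$. The order $\log N$ cannot be improved. The dependence on $\eps$ was open for a long time, until Klartag and Moshe \cite{KM} showed that $n\le c\log N/\log\eps^{-1}$ is enough.

These proofs choose $T$ at random. It is an old problem to replace such choices by explicit ones, or to make do with less randomness; see \cite[Section 2.2]{JS} and \cite[Section 4]{Sz}. Most of the work concerns the single space $\ell_1^N$ \cite{AM,GLR,Ind,IS,LS}. For general norms there are non-Gaussian ensembles \cite{BM}, which are still highly random. The closest result to ours is that of Fresen \cite{Fr}, who wrote down one matrix that works for every permutation invariant norm with bounded basis constant. This made explicit the results of Bourgain and Lindenstrauss \cite{BL} and Tikhomirov \cite{Tik} on symmetric spaces.

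Fresen also pointed out two obstacles to going further. First, no single subspace can be almost Euclidean for all norms, even for all norms in John's position, because this class is invariant under rotations. (A norm is in John's position if the Euclidean ball is the ellipsoid of largest volume in its unit ball. Every norm can be put there by a linear map.) Second, not even an algorithm was known for a wide class of spaces, such as those with an unconditional basis.

This leaves a quantitative question. Call a family of $N\times n$ matrices \emph{universal} if it contains a $(1+\eps)$ embedding for each norm on $\R^N$ in John's position. How small can a universal family be, and can one be written down? Discretizing the Grassmannian gives a family whose size is exponential in $N$, and we know of no earlier quasi-polynomial bound.

In this paper we answer the question up to factors of $\log\log N$ in the exponent. For fixed $\eps$ and $n=\lfloor c\eps^2\log N\rfloor$, the least size of a universal family is
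\[
\exp\big((\log N)^{2+o(1)}\big).
\]
The upper bound is attained by an explicit family (Theorem \ref{main}), and the lower bound is Theorem \ref{lower}. The family also gives a deterministic quasi-polynomial algorithm for Dvoretzky's theorem, valid for any norm in any position (Theorem \ref{alg}). Exhaustive search, by comparison, takes time doubly exponential in $n$. The algorithm makes no attempt to estimate a global parameter of the body. Indeed, a deterministic algorithm with this many queries cannot estimate the volume radius within a factor $N^{1/3}$ \cite{BF}.

\section{Main results}\label{results}

We first describe the family. Since $1\le n\le c\eps^2\log N$ with $c$ small, we may assume throughout that $N$ exceeds any given universal constant. Set
\[
t=\lceil\log_2N\rceil,\qquad\lambda=\lceil\log_2t\rceil,\qquad\kappa=t\lambda^2,
\]
and let $m$ be the least power of two with $m\ge C_0\kappa$, where $C_0$ is the constant fixed in Section \ref{bkg}. Define
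\[
d_0=28\lambda,\qquad d_{l+1}=\lfloor(2-1/\lambda)d_l\rfloor-6\lambda,
\]
and let $L$ be the first index with $d_L\ge t$. For $0\le l\le L$ put
\[
N_l=2^{d_l},\qquad\rho_l=2^{2^ld_0},\qquad q_l=2\lceil34t\lambda/d_l\rceil .
\]
Thus $N_{l+1}$ is a little smaller than $N_l^2$, while $\rho_0=N_0$ and $\rho_{l+1}=\rho_l^2$.

All the choices below are choices of words in a standard code. Let $\mathcal C(d,q)$ be the set of words $(\mathrm{Tr}\,p(i))_{i\in\F_{2^d}}$, where $p$ is a polynomial over $\F_{2^d}$ of degree less than $q$ and $\mathrm{Tr}$ is the trace to $\F_2$. This is a linear space over $\F_2$ with at most $2^{qd}$ elements. Any $q$ letters of a uniformly random word are independent and uniform. An object below is called \emph{random} if all the words defining it are chosen independently and uniformly.

\medskip\noindent\emph{Halving.}
If $\nu$ is a power of two, a \emph{halving matrix} is a $\nu\times2\nu$ matrix whose entries are $\nu^{-1/2}(-1)^{\omega_i}$ for some $\omega\in\mathcal C(\log_2(2\nu^2),4\kappa)$. A \emph{chain} on $\R^{2^d}$ is a product of halving matrices that maps $\R^{2^d}$ to $\R^m$.

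\medskip\noindent\emph{Sampling.}
Index the coordinates of $\R^{2^\alpha N_l}$ by pairs $(i,a)$ with $1\le i\le N_l$ and $a\in\F_2^\alpha$. Choose $\alpha$ words in $\mathcal C(d_l,q_l)$, and let $\xi_i\in\F_2^\alpha$ be the list of their $i$th letters. A \emph{sampler of level $l$} is a map
\[
S_{\xi,a}:\R^{2^\alpha N_l}\to\R^{N_l},\qquad(S_{\xi,a}v)_i=v(i,a+\xi_i).
\]
For fixed $\xi$, the $2^\alpha$ samplers $S_{\xi,a}$ partition the coordinates.

\medskip\noindent\emph{Isometries $V_l:\R^{N_l}\to\R^{N_l\rho_l}$.}
View $\R^{N_0}$ as the space of functions on $\F_2^{d_0}$. Let $\mathcal W$ consist of the $N_0^2$ orthogonal maps $(Wf)(x)=(-1)^{b\cdot x}f(x+a)$, where $a,b\in\F_2^{d_0}$. Choose a chain on $\R^{N_0}$ and let $z$ be its first row (if that row vanishes, take $z=e_1$). Put
\[
V_0f=\frac{1}{\sqrt{N_0}\,|z|}\big(\langle Wf,z\rangle\big)_{W\in\mathcal W}.
\]
Summing over $b$ by Parseval's identity, and then over $a$, shows that $|V_0f|=|f|$.

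To obtain $V_{l+1}$, split $\R^{N_{l+1}}$ into blocks of $N_l$ coordinates and apply one choice of $V_l$ to every block. Call this isometry $\widetilde V_l:\R^{N_{l+1}}\to\R^{N_{l+1}\rho_l}$. Then choose $\xi$ for samplers of level $l$ on the target space, take a second choice $V_l'$ of $V_l$, and put
\begin{equation}\label{rec}
V_{l+1}f=\big(V_l'\,S_{\xi,a}\,\widetilde V_lf\big)_{a}.
\end{equation}

\noindent\emph{Families $\mathcal P_l$ of maps $\R^{N_l}\to\R^m$.}
Let $\mathcal P_0$ consist of all $HW$, where $H$ is a chain and $W\in\mathcal W$. Let $\mathcal P_{l+1}$ consist of all maps of the following three types, with all possible choices of $\widetilde V_l$ and $V_{l+1}$:
\begin{itemize}
\item[(i)] $P\pi$, where $P\in\mathcal P_l$ and $\pi$ is the restriction to one of the blocks;
\item[(ii)] $PS\widetilde V_l$, where $P\in\mathcal P_l$ and $S$ is a sampler of level $l$;
\item[(iii)] $PSV_{l+1}$, where $P\in\mathcal P_0$ and $S$ is a sampler of level $0$.
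\end{itemize}
Finally, regard $\R^N$ as a coordinate subspace of $\R^{N_L}$. The family $\mathcal T=\mathcal T(N,n)$ consists of the matrices $(P|_{\R^N})^{\top}G$, where $P\in\mathcal P_L$ and $G$ is an $m\times n$ matrix with integer entries in $[-m^2,m^2]$.

\begin{theorem}\label{main}
There are universal constants $c,C>0$ with the following property. Let $0<\eps<1/2$ and $1\le n\le c\eps^2\log N$. Then
\[
|\mathcal T|\le\exp\big(C(\log N)^2(\log\log N)^3\big),
\]
and for every norm on $\R^N$ in John's position there are $T\in\mathcal T$ and $M>0$ such that \eqref{emb} holds. Each member of $\mathcal T$ can be computed from its defining choices in $N^C$ arithmetic operations.
\end{theorem}

\begin{theorem}\label{lower}
There are universal constants $c,C>0$ with the following property. Let $D>1$ and $CD^2\log(D+(D-1)^{-1})\le n\le N$. Let $\mathcal E$ be a family of $n$-dimensional subspaces of $\R^N$ with
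\[
|\mathcal E|\le\exp\left(\frac{cn^2}{D^4\log D}\right).
\]
Then there is a norm with $\|x\|_\infty\le\|x\|\le|x|$, hence in John's position, for which every $E\in\mathcal E$ is at Banach--Mazur distance at least $D$ from $\ell_2^n$.
\end{theorem}

Taking $D=3$ gives the lower bound stated in the introduction. In particular, no universal family of polynomial size exists when $n$ is of order $\log N$. Taking $D$ close to $1$ shows that at least $\exp(cn^2/\eps)$ members are needed whenever $n\ge C\log\eps^{-1}$, however large $N$ may be. So the polynomial dependence on $\eps^{-1}$ in \cite{KM} has no counterpart for the size of universal families.

For the next statement, a norm is given by an oracle which, on input $x\neq0$, returns $\|x\|$ and a functional $f$ in the dual unit ball with $\langle f,x\rangle=\|x\|$. Real arithmetic, comparisons and square roots have unit cost.

\begin{theorem}\label{alg}
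Let $0<\eps<1/2$ and $1\le n\le c\eps^2\log N$, and put $k=n/\eps^2$. There is a deterministic algorithm which, given any norm on $\R^N$ with $|x|\le\|x\|\le\Delta|x|$, finds $T$ and $M$ satisfying \eqref{emb}. It uses at most
\[
N\exp\big(Ck^2(\log k)^3\big)\log(2\Delta)
\]
operations and oracle calls.
\end{theorem}

The time is quasi-polynomial in $N$ for all admissible $n$. It is polynomial for $n\le c\eps^2(\log N)^{1/2}(\log\log N)^{-3/2}$. Theorem \ref{lower} does not apply to adaptive algorithms, and we do not know whether one of them can reach dimension $c\log N$ in polynomial time. Nor have we removed the factor $(\log\log N)^3$ from Theorem \ref{main}.

Here is an outline of the proof of Theorem \ref{main}. Let $K$ be the dual unit ball. By Milman's argument, it suffices to find $P\in\mathcal P_L$ such that the Gaussian width of $PK$ is at least $c\sqrt{\log N}$ times its radius. Suppose that there is none. By Sudakov's inequality, every $PK$ then has few well separated points. We show that this property climbs up the recursion to $K$ itself, which is impossible in John's position.

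The two kinds of maps play different roles. A halving matrix nearly preserves the radius of any set with few separated points, but its errors add up, so we use only $O(\log\log N)$ of them in a row. A sampler reduces the dimension by a large factor in one step, but it needs a set whose coordinates are uniformly small. The isometries $V_l$ make the coordinates small, and \eqref{rec} extends this ability from dimension $N_l$ to dimension nearly $N_l^2$.

Several ingredients come from elsewhere. Johnson--Lindenstrauss maps with limited independence are due to Clarkson and Woodruff \cite{CW}, and they are iterated in \cite{KMN}. The recursion has the general shape of the pseudorandom generators in \cite{Nis,INW}. Our analysis of the samplers adapts the symmetrization argument of empirical process theory \cite{GZ} to a linear code. The lower bound uses $\eps$-nets in the sense of Haussler and Welzl \cite{HW}, and the algorithm finds its position by the exchange method from optimal design \cite{Fed}.

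\section{Background and preliminaries}\label{bkg}

The letters $c$ and $C$ denote positive universal constants that may change from line to line. For a compact set $K\subset\R^\nu$, a standard Gaussian vector $g$ and an integer $j\ge1$, write
\[
r(K)=\max_{f\in K}|f|,\qquad w(K)=\E\max_{f\in K}\langle f,g\rangle,
\]
\[
s_j(K)=\max_{f_1,\dots,f_{2^j}\in K}\ \min_{i\ne i'}|f_i-f_{i'}|.
\]
A maximal subset of $K$ with mutual distances greater than $s_j(K)$ has fewer than $2^j$ points. Hence $K$ is covered by fewer than $2^j$ closed balls of radius $s_j(K)$ centered in $K$. We call their centers an \emph{$s_j$-net} of $K$. In addition to the parameters of Section \ref{results}, we fix
\[
\beta=t-2,\qquad\eta=2^{-33t},
\]
so that $2^\beta\le N/2$.

We use two Gaussian inequalities, both of which can be found in \cite[Chapters 7 and 11]{Ver}. The first is Sudakov's inequality,
\begin{equation}\label{sud}
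\sqrt j\,s_j(K)\le Cw(K).
\end{equation}
The second is the Gaussian form of Milman's theorem (see also \cite{Gor}). If $K\subset\R^m$ and $\Gamma$ is an $m\times n$ matrix of independent standard Gaussians, then
\begin{equation}\label{chev}
\E\max_{\theta\in S^{n-1}}\Big|\max_{f\in K}\langle f,\Gamma\theta\rangle-w(K)\Big|\le C\sqrt n\,r(K).
\end{equation}

By John's theorem \cite{Ball}, the dual unit ball $K$ of a norm in John's position has $r(K)=1$ and contains vectors $f_i$ with $\sum a_if_i\otimes f_i=I$, where $a_i>0$ and $\sum a_i=N$. We need only the following consequence.

\begin{lemma}\label{john}
Let $K\subset\R^N$ be compact with $r(K)\le2$. Suppose that $\sum a_if_i\otimes f_i=I$, where $f_i\in K$, $a_i>0$ and $\sum a_i\le2N$. Then $s_\beta(K)>r(K)/24$.
\end{lemma}

\begin{proof}
Otherwise $K$ is covered by at most $N/2$ balls of radius $1/12$. Let $Q$ be the orthogonal projection whose kernel is spanned by their centers. Then $N/2\le\mathrm{tr}\,Q=\sum a_i|Qf_i|^2\le2N/144$, which is false.
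\end{proof}

The next lemma is standard; compare \cite{CW}.

\begin{lemma}\label{jl}
Let $A$ be a random halving matrix with $\nu$ rows, where $2\kappa\le\nu\le2^\kappa$. Put $\delta=C_1\sqrt{\kappa/\nu}$, with $C_1$ a suitable universal constant. For fixed $v\in\R^{2\nu}$ and $v'\in\R^\nu$, each of the inequalities
\[
\big||Av|-|v|\big|\le\delta|v|,\qquad|A^\top v'|\ge\sqrt2(1-\delta)|v'|,\qquad\|A\|\le C_1
\]
fails with probability at most $e^{-4\kappa}$.
\end{lemma}

\begin{proof}
Let $|v|=1$. The quantity $(|Av|^2-1)^{2\kappa}$ is a polynomial of degree $4\kappa$ in the entries, so its mean is the same as for independent signs. In that case $|Av|^2$ is an average of $\nu$ independent subexponential variables of mean one, and Bernstein's inequality bounds the mean by $(C\sqrt{\kappa/\nu})^{2\kappa}$. Markov's inequality gives the first assertion. The same argument applied to $A^\top/\sqrt2$ gives the second.

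The polynomial $\mathrm{tr}\,(AA^\top)^{2\kappa}$ also has degree $4\kappa$, and it lies between $\|A\|^{4\kappa}$ and $\nu\|A\|^{4\kappa}$. For independent signs, $\E\|A\|^{4\kappa}\le C^{4\kappa}$ by the usual bound on the norm of a subgaussian matrix \cite[Chapter 4]{Ver}. Hence $\E\|A\|^{4\kappa}\le\nu C^{4\kappa}$ for our matrix, and Markov's inequality applies again.
\end{proof}

We fix $C_0\ge2$ so large that
\begin{equation}\label{czero}
\sum_{j\ge0}C_1\sqrt{\kappa/(2^jm)}\le1/4.
\end{equation}

\begin{lemma}\label{count}
The sequence $d_l$ is increasing, $1\le L\le\lambda$ and $2^Ld_0\le8t$. For $l\le L$ we have $d_l\le2^ld_0$ and $q_l\le3t$. Moreover, $\log|\mathcal T|\le Ct^2\lambda^3$.
\end{lemma}

\begin{proof}
Since $d_{l+1}\ge(2-1/\lambda)d_l-7\lambda$ and $\lambda\ge2$, we have
\[
d_{l+1}-14\lambda\ge(2-1/\lambda)(d_l-14\lambda).
\]
So $d_l$ increases, and for $l\le\lambda$,
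\[
d_l\ge14\lambda\,2^l\big(1-\tfrac1{2\lambda}\big)^l\ge7\lambda2^l=2^ld_0/4 .
\]
In particular $d_\lambda\ge t$, so $L\le\lambda$. For large $N$ we have $d_0<t$, so $L\ge1$ and $d_L\le2d_{L-1}<2t$. Thus $2^Ld_0\le8t$. The bounds on $d_l$ and $q_l$ are immediate, as is $q_ld_l\le Ct\lambda$.

Let $b_l$ and $p_l$ be the logarithms of the numbers of choices for $V_l$ and for a member of $\mathcal P_l$. A chain on $\R^{N_0}$ uses at most $d_0$ words of at most $8\kappa d_0$ bits each, so $b_0,p_0\le Ct\lambda^4$. Every sampler used in passing from level $l$ to level $l+1$ has $\alpha\le2^{l+2}d_0$, and so it is specified by at most $C2^lt\lambda^2$ bits. Therefore $b_{l+1}\le2b_l+C2^lt\lambda^2$, which gives $b_l\le C2^lt\lambda^4$. Since $p_0\le p_l$, counting the three types gives $p_{l+1}\le p_l+C2^lt\lambda^4$. As $2^L\le Ct/\lambda$, we obtain $p_L\le Ct^2\lambda^3$. The matrix $G$ accounts for a further $mn\log(2m^2+1)\le Ct^2\lambda^3$.
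\end{proof}

\section{Main proof}\label{mainproof}

Let $K\subset\R^{N_l}$ be compact, convex and symmetric. We call $K$ \emph{thin} if
\[
w(PK)\le\sqrt{c_0t}\;r(PK)\qquad\text{for all }P\in\mathcal P_l,
\]
where $c_0>0$ is a small universal constant, fixed in Lemma \ref{base}. This notion is unaffected by dilating $K$. The heart of the paper is the following lemma, which is proved in Section \ref{analysis}.

\begin{lemma}\label{key}
If $K\subset\R^{N_L}$ is thin, then $s_\beta(K)\le r(K)/24$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The size of $\mathcal T$ is bounded in Lemma \ref{count}. All spaces in the construction have dimension at most $2^{16t}$, which gives the claim about computation. We prove the remaining claim for every norm whose dual unit ball $K$ satisfies the hypotheses of Lemma \ref{john}. This includes all norms in John's position.

By Lemmas \ref{john} and \ref{key}, $K$ is not thin as a subset of $\R^{N_L}$. So there is $P\in\mathcal P_L$ such that $w=w(PK)$ and $r=r(PK)$ satisfy $w>\sqrt{c_0t}\,r$. By \eqref{chev} and Markov's inequality, there is an $m\times n$ matrix $\Gamma$ with entries in $[-m,m]$ such that
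\[
\Big|\max_{f\in K}\langle Pf,\Gamma\theta\rangle-w\Big|\le C\sqrt n\,r\qquad(\theta\in S^{n-1}).
\]
Round the entries of $m\Gamma$ to the nearest integers to obtain $G$. Then $\|G/m-\Gamma\|\le\sqrt{mn}/(2m)\le1$. The matrix $T=(P|_{\R^N})^\top G$ belongs to $\mathcal T$, and $\|T\theta\|=\max_{f\in K}\langle Pf,G\theta\rangle$. Therefore
\[
\big|\,\|T\theta\|/m-w\big|\le C\sqrt n\,r\le C\sqrt{n/(c_0t)}\;w\le\eps w
\]
for all $\theta\in S^{n-1}$, provided $c$ is small. This is \eqref{emb} with $M=mw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
By passing to a coordinate subspace we may assume that $N=\lceil e^{C'k}\rceil$, where $C'$ is so large that Theorem \ref{main} applies with $\eps/10$ in place of $\eps$. Then $|\mathcal T|\le\exp(Ck^2(\log k)^3)$. Fix an $(\eps/10)$-net $\Theta$ of $S^{n-1}$ with at most $(Cn/\eps)^n$ points, obtained from a grid.

The algorithm keeps a list of $2N$ functionals in the dual unit ball, and the matrix $\Sigma=\sum f\otimes f$, summed over the list. To start, for $j=1,\dots,N$ query a Euclidean unit vector orthogonal to the answers $f_1,\dots,f_{j-1}$ already received. The answer $f_j$ is at distance at least $1$ from their span. Listing each $f_j$ twice gives $\det\Sigma\ge1$. At all times $\mathrm{tr}\,\Sigma\le2N\Delta^2$, so $\det\Sigma\le(2\Delta^2)^N$.

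In each round, compute $B$ with $B^\top\Sigma B=I$, and query all nonzero vectors $BT\theta$ with $T\in\mathcal T$ and $\theta\in\Theta$. Suppose that some answer $f$ has $|B^\top f|>2$. Adding $f$ to the list multiplies $\det\Sigma$ by $1+|B^\top f|^2>5$. For the enlarged list, the $2N+1$ numbers $\langle\Sigma^{-1}f',f'\rangle$ add up to $N$, so one of them is at most $1/2$. Deleting the corresponding $f'$ multiplies the determinant by at least $1/2$. We make this exchange and begin a new round. The determinant has at least doubled, so there are at most $N\log_2(2\Delta^2)$ such rounds.

In the last round every answer has $|B^\top f|\le2$. Let $K'$ be the convex hull of the vectors $\pm B^\top f$, where $f$ is in the list or is an answer from this round. Then $K'$ satisfies the hypotheses of Lemma \ref{john}. The norm with dual ball $K'$ agrees with $x\mapsto\|Bx\|$ at all the points $T\theta$. So, by the proof of Theorem \ref{main}, there are $T\in\mathcal T$ and $M>0$ with
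\[
(1-\eps/10)M\le\|BT\theta\|\le(1+\eps/10)M\qquad(\theta\in\Theta).
\]
The algorithm finds such a pair by inspecting the answers. By the usual approximation argument, the norm of $BT$ as an operator on $\ell_2^n$ is at most $(1+\eps/10)M/(1-\eps/10)\le(1+\eps/4)M$. The triangle inequality then gives $\|BT\theta\|\ge(1-\eps)M$ on the whole sphere. Thus $BT$ satisfies \eqref{emb}.
\end{proof}

\section{Analysis of thin sets}\label{analysis}

We begin with the effect of a chain on an arbitrary set.

\begin{lemma}\label{chain}
Let $H$ be a random chain on $\R^{2^d}$, where $\log_2m<d\le\kappa$, and let $z$ be its first row. Let $K\subset\R^{2^d}$ be compact. With probability at least $1-e^{-\kappa}$,
\[
r(HK)\le2r(K)+Cd\,s_\kappa(HK),\qquad s_\beta(K)\le2s_\beta(HK),\qquad|z|^2\ge\frac{2^d}{2m}.
\]
\end{lemma}

\begin{proof}
Write $H=A_J\cdots A_1$, where $2^J=2^d/m$. Put $K_0=K$ and $K_j=A_jK_{j-1}$. Let $\delta_j$ be the number associated with $A_j$ in Lemma \ref{jl}. By \eqref{czero}, $\prod(1+\delta_j)\le2$ and $\prod(1-\delta_j)\ge3/4$.

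In each $K_j$ choose an $s_\kappa$-net and a tuple of $2^\kappa$ points attaining $s_\kappa(K_j)$. In $K_0$ choose also a tuple attaining $s_\beta(K)$. The choices in $K_j$ depend only on $A_1,\dots,A_j$. We require that $\|A_j\|\le C_1$, and that $A_j$ preserve the lengths of the following vectors to within a factor $1\pm\delta_j$: the points of the net of $K_{j-1}$, and the differences within the current image of each tuple chosen earlier. We also require the second inequality of Lemma \ref{jl} for $A_j$ and $v'=A_{j+1}^\top\cdots A_J^\top e_1$. In every case the vector is independent of $A_j$. So all the requirements hold except with probability $d(d+4)4^\kappa e^{-4\kappa}\le e^{-\kappa}$.

On this event the tuples keep at least half of their separation. Hence $s_\beta(K)\le2s_\beta(HK)$, and $s_\kappa(K_j)\le2s_\kappa(HK)$ for every $j$. Writing a point of $K_{j-1}$ as a net point plus an error gives
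\[
r(K_j)\le(1+\delta_j)r(K_{j-1})+C_1s_\kappa(K_{j-1}).
\]
Iterating this proves the first inequality. Finally, $|z|=|H^\top e_1|\ge\frac34\,2^{J/2}$.
\end{proof}

The first level of the recursion follows. Put $\Lambda_0=6\sqrt m$.

\begin{lemma}\label{base}
The constant $c_0$ can be chosen so that every thin $K\subset\R^{N_0}$ has the following two properties. First, $s_\beta(K)\le10^{-5}r(K)$. Second, with probability at least $1-\eta$, a random $V_0$ satisfies $\|V_0f\|_\infty\le\Lambda_0r(K)/N_0$ for all $f\in K$.
\end{lemma}

\begin{proof}
With probability at least $1-N_0^2e^{-\kappa}\ge1-\eta$, Lemma \ref{chain} holds for all the sets $WK$, $W\in\mathcal W$. Fix such a chain $H$. By \eqref{sud} and thinness,
\[
s_\kappa(HWK)\le C\sqrt{c_0t/\kappa}\;r(HWK)=C\sqrt{c_0}\,\lambda^{-1}r(HWK).
\]
Since $d_0=28\lambda$, for small $c_0$ the error term in Lemma \ref{chain} is at most $r(HWK)/2$. Therefore $r(HWK)\le4r(K)$. Taking $W=I$ and using \eqref{sud} and thinness once more,
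\[
s_\beta(K)\le2s_\beta(HK)\le C\sqrt{c_0t/\beta}\;r(K)\le10^{-5}r(K)
\]
for small $c_0$. Moreover, $\langle Wf,z\rangle$ is the first coordinate of $HWf$. So each coordinate of $V_0f$ is at most $4r(K)/(\sqrt{N_0}\,|z|)\le4\sqrt{2m}\,r(K)/N_0$ in absolute value.
\end{proof}

The next lemma is what prevents errors from building up over the levels. Its entropy hypothesis concerns only the samples of $K$, while its conclusion compares a sample with $K$ itself.

\begin{lemma}\label{sample}
Let $l\le L$ and $0<\tau\le1/24$. Let $K\subset\R^{2^\alpha N_l}$ be compact, with $r=r(K)>0$. Fix $a\in\F_2^\alpha$, and put $U_\xi=2^{\alpha/2}S_{\xi,a}$, where the sampler has level $l$. Suppose that $s_\beta(U_\xi K)\le\tau\,r(U_\xi K)$ for every $\xi$, and that
\begin{equation}\label{flat}
\gamma:=2^{\alpha/2}\max_{v\in K}\|v\|_\infty\le\frac{\tau r}{7\sqrt t}\,2^{-d_l/(2\lambda)}.
\end{equation}
Then, with probability at least $1-\eta$ over a random $\xi$,
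\[
Y(\xi):=\max_{v\in K}\big||U_\xi v|^2-|v|^2\big|\le10\tau r^2 .
\]
\end{lemma}

\begin{proof}
Write $q=q_l$, and let $\|\cdot\|_q$ denote the $L_q$ norm of a random variable.

\emph{Symmetrization.} Take a uniform word $\omega\in\mathcal C(d_l,q)$ and a uniform $u\in\F_2^\alpha$, independent of each other and of $\xi$. Put
\[
\xi_i'=\xi_i+\omega_iu,\qquad\sigma_i=(-1)^{\omega_i}.
\]
Each of the $\alpha$ words that make up $\xi$ is either left alone or translated by $\omega$. Since the code is linear, the conditional law of $\xi'$ given $(\omega,u)$ is the law of $\xi$. In particular, $\xi'$ is independent of the signs $\sigma_i$.

Now fix $\xi$ and $v$. With probability $1/2$ we have $\omega_i=0$, and then $\xi_i'=\xi_i$. Given $\omega_i=1$, the label $\xi_i'$ is uniform in $\F_2^\alpha$. Therefore
\[
\E_{\omega,u}\sum_i\sigma_i(U_{\xi'}v)_i^2
=\frac12\sum_i\Big((U_\xi v)_i^2-\sum_{a'}v(i,a')^2\Big)
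=\frac12\big(|U_\xi v|^2-|v|^2\big).
\]
It follows that $Y(\xi)/2\le\E_{\omega,u}Y'$, where
\[
Y'=\max_{v\in K}\Big|\sum_i\sigma_i(U_{\xi'}v)_i^2\Big|.
\]
Put $Z(\xi)=(Y(\xi)/2-4\tau r^2)_+$. By Jensen's inequality,
\begin{equation}\label{symm}
\|Z\|_q\le\big\|(Y'-4\tau r^2)_+\big\|_q .
\end{equation}

\emph{Passing to a net.} Fix $\xi'$ and put $R=r(U_{\xi'}K)$. Let $\mathcal N$ be an $s_\beta$-net of $U_{\xi'}K$. If $x\in U_{\xi'}K$ and $y$ is the nearest point of $\mathcal N$, then
\[
\sum_i|x_i^2-y_i^2|\le|x-y|\,|x+y|\le2\tau R^2.
\]
Hence $Y'\le2\tau R^2+Y''$, where $Y''=\max_{y\in\mathcal N}|\sum_i\sigma_iy_i^2|$.

The signs are $q$-wise independent and $q$ is even, so Khintchine's inequality holds for their $q$th moment. Also $(\sum y_i^4)^{1/2}\le\gamma R$ for $y\in\mathcal N$. Summing over the net,
\[
\big(\E_\sigma(Y'')^q\big)^{1/q}\le\mu R,\qquad\text{where }\mu=2^{\beta/q}\sqrt q\,\gamma.
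\]
We have $(2^\beta/\eta)^{1/q}\le2^{34t/q}\le2^{d_l/(2\lambda)}$ and $q\le3t$. So \eqref{flat} gives $\mu\le\tau r\eta^{1/q}/4$.

\emph{Closing the estimate.} By the definitions of $Y$ and $Z$,
\[
R^2\le r^2+Y(\xi')\le\tfrac43r^2+2Z(\xi').
\]
Thus $2\tau R^2\le4\tau r^2+4\tau Z(\xi')$ and $R\le2r+Z(\xi')/r$. Since $\xi'$ has the law of $\xi$, inequality \eqref{symm} yields
\[
\|Z\|_q\le4\tau\|Z\|_q+\mu\big(2r+\|Z\|_q/r\big)\le\big(\tfrac16+\tfrac14\big)\|Z\|_q+2\mu r .
\]
So $\|Z\|_q\le4\mu r\le\tau r^2\eta^{1/q}$. By Markov's inequality, $Z\le\tau r^2$ with probability at least $1-\eta$, and then $Y\le10\tau r^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Put $\Lambda_l=2^l\Lambda_0$ and $\eta_l=2^{4(2^l-1)d_0}\eta$. By Lemma \ref{count}, $\Lambda_l\le t^2$ and $\eta\le\eta_l\le2^{-t}$ for $l\le L$. We prove by induction on $l$ that every thin set $K\subset\R^{N_l}$ has the following two properties.
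\begin{itemize}
\item[$(\mathrm A_l)$] With probability at least $1-\eta_l$, a random $V_l$ satisfies
\[
\|V_lf\|_\infty\le\Lambda_l\,r(K)/\sqrt{N_l\rho_l}\qquad\text{for all }f\in K.
\]
\item[$(\mathrm B_l)$] $s_\beta(K)\le r(K)/24$.
\end{itemize}
Lemma \ref{base} gives both for $l=0$. Assume them for some $l<L$, and let $K\subset\R^{N_{l+1}}$ be thin. We may suppose that $r=r(K)>0$.

\medskip\noindent\emph{Proof of $(\mathrm A_{l+1})$.}
Because $\mathcal P_{l+1}$ contains the maps of type (i), the restriction of $K$ to each block is thin. Its radius is at most $r$. Apply $(\mathrm A_l)$ to each block. Except with probability $(N_{l+1}/N_l)\eta_l$, all coordinates of all points of $K'=\widetilde V_lK$ are at most $\Lambda_lr/\sqrt{N_l\rho_l}$ in absolute value. Fix such a $\widetilde V_l$, and note that $r(K')=r$.

Because of the maps of type (ii), $S_{\xi,a}K'$ is thin for every $\xi$ and $a$. By $(\mathrm B_l)$, the entropy hypothesis of Lemma \ref{sample} holds for $K'$ with $\tau=1/24$. Here $2^\alpha=N_{l+1}\rho_l/N_l$. Since $d_{l+1}\le2d_l-d_l/\lambda-6\lambda$ and $2^\lambda\ge t$,
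\[
\gamma\le\frac{\Lambda_lr\sqrt{N_{l+1}}}{N_l}\le t^2r\,2^{-d_l/(2\lambda)}2^{-3\lambda}\le\frac rt\,2^{-d_l/(2\lambda)} .
\]
So \eqref{flat} holds for large $N$. Except with probability $2^\alpha\eta$, we therefore have $r(S_{\xi,a}K')\le2^{1-\alpha/2}r$ for all $a$. Fix such a $\xi$.

The isometry $V_l'$ is independent of the choices made so far. Apply $(\mathrm A_l)$ to each of the thin sets $S_{\xi,a}K'$. Except with probability $2^\alpha\eta_l$, all $f\in K$ satisfy
\[
\|V_{l+1}f\|_\infty\le\frac{\Lambda_l\,2^{1-\alpha/2}r}{\sqrt{N_l\rho_l}}=\frac{\Lambda_{l+1}r}{\sqrt{N_{l+1}\rho_{l+1}}} .
\]
The three exceptional probabilities add up to at most
\[
3N_{l+1}\rho_l\,\eta_l\le2^{4\cdot2^ld_0}\eta_l=\eta_{l+1}.
\]

\noindent\emph{Proof of $(\mathrm B_{l+1})$.}
Fix a $V_{l+1}$ for which the bound in $(\mathrm A_{l+1})$ holds, and put $K''=V_{l+1}K$. This is an isometric copy of $K$. Because of the maps of type (iii), $SK''$ is thin for every sampler $S$ of level $0$. By Lemma \ref{base}, the entropy hypothesis of Lemma \ref{sample} holds for $K''$ at level $0$ with $\tau=10^{-5}$. Now $2^\alpha=N_{l+1}\rho_{l+1}/N_0$, so
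\[
\gamma\le\Lambda_{l+1}r/\sqrt{N_0}\le t^{-12}r.
\]
Since $2^{-d_0/(2\lambda)}=2^{-14}$, condition \eqref{flat} holds for large $N$. Hence some $U=U_\xi$ satisfies
\[
\big||Uv|^2-|v|^2\big|\le10^{-4}r^2\qquad(v\in K'').
\]
In particular $r(UK'')\le2r$. If $v,v'\in K''$, then $(v-v')/2\in K''$, and so
\[
|Uv-Uv'|^2\ge|v-v'|^2-4\cdot10^{-4}r^2.
\]
If $s_\beta(K)>r/24$, it follows that $s_\beta(UK'')\ge r/30$. But $UK''$ is thin, so Lemma \ref{base} gives $s_\beta(UK'')\le2\cdot10^{-5}r$. This contradiction proves $(\mathrm B_{l+1})$ and completes the induction.
\end{proof}

\section{Optimality}

The norm in Theorem \ref{lower} is built from a nested sequence of finite sets of functionals. Each set is much smaller than the preceding one and is given a larger weight. As a result, only a few functionals can be nearly extremal on any one subspace.

\begin{proof}[Proof of Theorem \ref{lower}]
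Put
\[
h=\exp\Big(\frac{n}{100D^2}\Big),\qquad J=\Big\lfloor\frac{\log h}{\log D}\Big\rfloor,\qquad n'=\frac{nD}{D-1}.
\]
If $C$ is large, the hypothesis on $n$ gives $n\ge\max\{D^2,10\}$ and $h\ge(n')^{10}$. Since $\log D\ge(D-1)/D$, we have $1\le J\le n'$. Also $D^J\le h$ and $J\ge\log h/(2\log D)$. If $c$ is small, it follows that $|\mathcal E|\le h^{J/2}$.

Choose an orthonormal basis in each $E\in\mathcal E$, and let $A_0$ be the union of these bases. Then $|A_0|\le nh^{J/2}<(h/2)^J$. Write $\Pi_F$ for the orthogonal projection onto a subspace $F$. Call a subset of $A_0$ a \emph{range} if it has the form
\[
\{u\in A_0:|\Pi_Fu|>s\},
\]
where $s>0$ and $F$ is a subspace of some $E\in\mathcal E$. The quantity $|\Pi_Fu|^2$ is a linear function of $\Pi_Eu\otimes\Pi_Eu$. So for fixed $E$ the ranges are cut out by half-spaces in dimension $n^2$, and these have Vapnik--Chervonenkis dimension $n^2+1$. By the Sauer--Shelah lemma \cite[Chapter 8]{Ver}, the total number of ranges is at most
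\[
|\mathcal E|\,(|A_0|+1)^{n^2+1}\le h^{J(n^2+2)}\le\exp\big(2(n')^4\big)<e^{h-1}.
\]

We construct $A_0\supset A_1\supset\dots\supset A_J$ such that $|A_{j+1}|\le2|A_j|/h$, and such that $A_{j+1}$ meets every range containing at least $h^2$ points of $A_j$. To do so, keep each point of $A_j$ independently with probability $1/h$. The first requirement fails with probability at most $1/2$. The second fails with probability less than $e^{h-1}e^{-h}<1/2$. So a suitable $A_{j+1}$ exists. Note that $A_J$ is empty.

Call the following vectors \emph{generators}: the standard basis vectors $e_i$, and the vectors $D^ju/h$ with $0\le j<J$ and $u\in A_j$. All of them have Euclidean length at most $1$. Define $\|x\|$ as the maximum of $|\langle f,x\rangle|$ over the generators $f$. Then $\|x\|_\infty\le\|x\|\le|x|$. The Euclidean ball is the ellipsoid of largest volume in the cube, so this norm is in John's position.

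Let $E\in\mathcal E$, and let $F\subset E$ have dimension at least $n/2$. Put
\[
R=\max\{\|\theta\|:\theta\in F,\ |\theta|=1\}=\max_f|\Pi_Ff|,
\]
where $f$ runs over the generators. Some member $u$ of the chosen basis of $E$ has $|\Pi_Fu|^2\ge1/2$. Hence $R\ge1/(\sqrt2\,h)$.

Call a generator $f$ \emph{long} if $|\Pi_Ff|>R/D$. For fixed $j$, the range $\{u:D^j|\Pi_Fu|/h>R/D\}$ does not meet $A_{j+1}$. Indeed, a common point $u$ would give a generator $D^{j+1}u/h$ whose projection is longer than $R$. So fewer than $h^2$ long generators come from $A_j$. Since $\sum_i|\Pi_Fe_i|^2\le n$, at most $nD^2/R^2\le2n^2h^2$ of the $e_i$ are long. Altogether there are at most $(J+2n^2)h^2\le h^3$ long generators.

Let $\theta$ be uniform on the Euclidean unit sphere of $F$. By the standard estimate for spherical caps \cite{Ball}, each generator $f$ satisfies
\[
\mathbb P\{|\langle f,\theta\rangle|>R/D\}\le2\exp\Big(-\frac{n}{4D^2}\Big)=2h^{-25},
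\]
and the probability is zero unless $f$ is long. Hence some such $\theta$ has $\|\theta\|\le R/D$. We have shown that on the Euclidean unit sphere of every such $F$, the maximum of $\|\cdot\|$ is at least $D$ times its minimum.

Finally, suppose that $|x|_1\le\|x\|\le D_1|x|_1$ on $E$ for some Euclidean norm $|\cdot|_1$. An $n$-dimensional ellipsoid has a spherical central section of dimension $\lceil n/2\rceil$ \cite[Lemma 4]{Dv}. So $|\cdot|_1$ is proportional to $|\cdot|$ on some $F\subset E$ of dimension at least $n/2$, and therefore $D_1\ge D$.
\end{proof}

\end{document}
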